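\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\sq}[1]{\langle #1\rangle}

\title{Exponential Lower Bounds for Symmetric Ideal Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A refutation in the Ideal Proof System (IPS) is an algebraic circuit. It is \emph{symmetric} if the circuit is preserved by a given group of symmetries of the axioms. Dawar, Gr\"adel, Kullmann and Pago introduced this restriction and left open whether \emph{linear} symmetric refutations, when they exist, can be exponentially larger than general symmetric refutations. We show that they can. Over every field of positive characteristic, we give bounded-width CNFs with symmetric refutations of size $O(n)$ whose smallest linear symmetric refutations have size $2^{\Theta(n)}$. The lower bound places no restriction on depth or degree. Over every field, we also give a polynomial system (not a CNF) in $O(n^2)$ variables that has ordinary refutations of polynomial size and constant depth, while every symmetric refutation has size at least $2^{n/8-1}$ or degree at least $2^n$. This gives lower bounds exponential in $n$ for symmetric refutations by formulas and by bounded-depth circuits. Finally, we show that two previously proposed hard instances, the Cai--F\"urer--Immerman equations and the pigeonhole principle, have linear symmetric refutations of polynomial size.
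\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mc F$ be a finite set of polynomials, called \emph{axioms}, in variables $x$. Introduce a \emph{placeholder} variable $y_f$ for each $f \in \mc F$. A \emph{certificate} for $\mc F$ is a polynomial $C(x,y)$ such that
\[
  C(x,0) = 0 \qquad\text{and}\qquad C(x,\mc F(x)) = 1,
\]
where the second identity substitutes each axiom for its placeholder. A certificate shows that the axioms have no common zero. In the Ideal Proof System of Grochow and Pitassi \cite{GP18}, a \emph{refutation} of $\mc F$ is an algebraic circuit computing a certificate. The refutation is \emph{linear}, or Hilbert-like, if the certificate has the form $\sum_f q_f(x)\,y_f$. When the axioms have small circuits, every refutation can be made linear at polynomial cost \cite{FSTW21}.

Now suppose that a group $\Gamma$ permutes the variables and preserves $\mc F$. Then it also permutes the placeholders. A refutation is \emph{$\Gamma$-symmetric} if each of these permutations extends to an automorphism of the circuit. Exponential lower bounds are known for symmetric circuits computing the permanent \cite{DW20} and, for a suitable group, the determinant \cite{DW22}. One would like to know whether symmetry is as costly for proofs. Can it force refutations of an easy system to be large? Can symmetric refutations still be made linear cheaply?

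\subsection{Earlier work}

Lower bounds for ordinary IPS are known for several restricted classes of circuits. Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21} introduced two methods, based on functional lower bounds and on lower bounds for multiples. These were extended to constant depth in \cite{GHT22} and \cite{AF22} respectively, and a depth hierarchy was proved in \cite{BHLS26}. The hard instances in these papers are not CNFs. Hard CNFs for restricted forms of IPS were recently given in \cite{HLT26}. Such bounds apply to symmetric refutations in the same classes, but they do not measure the cost of symmetry.

Symmetric IPS was defined by Dawar, Gr\"adel, Kullmann and Pago \cite{DGKP25}. They proved that it is complete and stronger than its constant-degree fragment, and they related it to fixed-point logic with counting and to Choiceless Polynomial Time. They also observed that some systems over $\F_2$ have no linear symmetric refutation at all. For the Cai--F\"urer--Immerman (CFI) equations over $\F_2$, they found symmetric refutations of polynomial size, but linear ones only of exponential size. For the pigeonhole principle, their smallest symmetric refutations have size $O(n3^n)$. The first open problem of \cite{DGKP25} is to match these exponential upper bounds, and so obtain an exponential gap between linear and general symmetric refutations. More recently, Dawar, Dwivedi, Pago and Seppelt \cite[\S1.3]{DDPS26} asked whether symmetry can be exploited to prove strong IPS lower bounds, and proposed bounded-depth refutations as the next target.

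\subsection{Lower bounds from symmetry}

It turns out that neither of the two proposed instances is hard. In \S\ref{sec:upper} we give linear symmetric refutations of polynomial size and constant depth for both. The exponential gap nevertheless exists, and this is our main result. All systems in this paper include the Boolean axioms $x^2-x$.

\begin{thm}\label{thm:main}
Let $\F$ be a field of characteristic $p>0$. For infinitely many $n$ there is a bounded-width CNF with $O(n)$ variables and clauses, invariant under a group $\Gamma$, such that over $\F$:
\begin{enumerate}
\item it has a $\Gamma$-symmetric refutation of size $O(n)$, constant depth and constant degree;
\item it has linear $\Gamma$-symmetric refutations, and the smallest has size $2^{\Theta(n)}$.
\end{enumerate}
The same holds for a system of $O(n)$ linear equations, each in a bounded number of variables.
\end{thm}

The implied constants depend only on $p$. The lower bound applies to circuits of any depth and degree. For the CNF, one may take $\Gamma$ to be its full automorphism group (\S\ref{sec:full}).

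Our second result holds over every field and applies to nonlinear refutations as well.

\begin{thm}\label{thm:degree}
Let $\F$ be any field and let $n$ be even. There is a system with $O(n^2)$ variables and axioms, invariant under a group $\Gamma$, such that:
\begin{enumerate}
\item each axiom, and some linear certificate, is computed by an ordinary formula of constant depth and size $O(n^3)$;
\item every $\Gamma$-symmetric refutation has size at least $2^{n/8-1}$ or computes a certificate of degree at least $2^n$.
\end{enumerate}
In particular, symmetric refutations have size $2^{\Omega(n)}$ if they are formulas or are linear, and size $2^{\Omega(n/d)}$ if they have depth $d$.
\end{thm}

This gives a lower bound of the kind requested in \cite{DDPS26}. It also shows that symmetric IPS does not polynomially simulate ordinary IPS for formulas, for bounded-depth circuits, or for circuits of polynomial degree. Theorem~\ref{thm:degree} has a limitation that Theorem~\ref{thm:main} does not have. One of its axioms has exponentially many monomials and has no small \emph{symmetric} circuit. In this respect it resembles the lower bounds for multiples in \cite{FSTW21,AF22}. We do not prove a lower bound for general bounded-depth symmetric refutations of CNFs.

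Both proofs show that a small $\Gamma$-symmetric circuit must have an additional symmetry outside $\Gamma$, which no certificate of the required kind can have. We bound the index of the stabilizer of each subformula by the orbit-stabilizer theorem, and study the Hamming weights in an associated orthogonal complement. This technique appears in Rossman's lower bound for subspace-invariant formulas \cite{Ros19}. Heisenberg groups let us control these weights independently of the depth. Symmetries of Heisenberg type were used earlier in the separation of Choiceless Polynomial Time from polynomial time \cite{OAI26}. The induction that carries a symmetry from the children of a gate to the gate itself is a variant of the support arguments of \cite{DRR08,DW20,DW22}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]$ for $\{1,\dots,n\}$. For vectors $a,b \in \F_p^E$, the number of nonzero coordinates of $a$ is $|a|$, the coordinatewise product is $a*b$, and $\sq{a,b} = \sum_e a_eb_e$. Orthogonal complements are taken with respect to this form.

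\subsection{Symmetric circuits}

We use the circuit model of \cite{DGKP25}. A circuit is a directed acyclic graph with one output gate. Its input gates are labeled by variables or field elements, and its other gates are labeled $+$ or $\times$ and have unbounded fan-in. Its \emph{size} is the number of gates. (In \cite{DGKP25} the size of a refutation is moreover taken to be at least the number of variables and axioms. This affects none of our bounds.) A circuit of size $s$ and depth $d$ computes a polynomial of degree at most $s^d$. A formula of size $s$ computes a polynomial of degree at most $s^2$, even if its input gates are shared.

A permutation $\gamma$ of the variables acts on polynomials by substitution. If it preserves $\mc F$, it acts on placeholders by $\gamma y_f = y_{\gamma f}$. A circuit is \emph{$\Gamma$-symmetric} if for every $\gamma \in \Gamma$ there is an automorphism of the underlying graph that applies $\gamma$ to the variable and placeholder labels and preserves all other labels. The action of $\Gamma$ need not be faithful.

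\subsection{The action on terms}

It is convenient to unfold circuits. A \emph{term} is a variable, a field element, or a pair consisting of an operation $+$ or $\times$ and a finite multiset of terms, its \emph{children}. Here placeholders count as variables. The \emph{subterms} of $\theta$ are $\theta$ itself and the subterms of its children. Each gate of a circuit determines a term, and the \emph{output term} is the one determined by the output gate.

Every permutation of the variables acts on terms by relabeling. If it fixes a term, then it fixes the polynomial which that term computes.

\begin{lem}\label{la:index}
Let $\theta$ be a subterm of the output term of a $\Gamma$-symmetric circuit of size $s$. Then the stabilizer of $\theta$ has index at most $s$ in $\Gamma$.
\end{lem}

\begin{proof}
The term $\theta$ belongs to some gate. By induction on depth, an automorphism extending $\gamma$ sends a gate with term $\theta$ to a gate with term $\gamma\theta$. So the orbit of $\theta$ has at most $s$ elements.
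\end{proof}

\subsection{Upper bounds}\label{sec:upper}

Here we show that the two instances proposed in \cite{DGKP25} are easy. The later sections do not depend on these results.

The \emph{CFI equations} \cite{CFI92,ABD09} are defined over $\F_2$ from a cubic graph on $n$ vertices and elements $c_v \in \F_2$ with $\sum_v c_v = 1$. Each edge $e$ has variables $x_{e,0},x_{e,1}$ and the axiom $\sigma_e+1$, where $\sigma_e = x_{e,0}+x_{e,1}$. Each vertex $v$, with incident edges $e,f,g$, has the axioms
\[
  F_{v,ijk} = x_{e,i}+x_{f,j}+x_{g,k} + (i+j+k+c_v) \qquad (i,j,k \in \F_2).
\]
The symmetry group is the cycle space of the graph. An element of it exchanges $x_{e,0}$ and $x_{e,1}$ for each of its edges $e$.

\begin{prop}\label{prop:cfi}
The CFI equations have a linear symmetric refutation of constant depth and size $O(n^2)$.
\end{prop}

\begin{proof}
For each vertex $v$, fix an order $e,f,g$ of its edges and put
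\[
  T_v = \sum_{i+j+k=0} x_{e,i}\,x_{f,j}\,F_{v,ijk},
  \qquad
  R_v = \prod_{e' \notin \{e,f,g\}} \sigma_{e'}.
\]
A triple $(i,j,k)$ has sum $0$ exactly when it has an odd number of zero entries. Expanding in characteristic $2$ therefore gives
\[
  T_v = \sigma_e\sigma_f(\sigma_e+\sigma_f+c_v)
  + \big(x_{e,0}\sigma_f\sigma_g + \sigma_ex_{f,0}\sigma_g + \sigma_e\sigma_fx_{g,0}\big).
\]
In $\sum_v R_vT_v$, the product $x_{e,0}\prod_{e' \ne e}\sigma_{e'}$ occurs once for each endpoint of $e$, so it cancels. What remains is a sum of $2n+|\{v : c_v=1\}|$ products of the polynomials $\sigma_e$, each with $O(n)$ factors. The number of these products is odd, and each satisfies
\[
  \sigma_{e_1}\cdots\sigma_{e_r} + \sum_{k=1}^r \sigma_{e_1}\cdots\sigma_{e_{k-1}}(\sigma_{e_k}+1) = 1.
\]
Adding all these telescoping sums to $\sum_v R_vT_v$ gives $1$. Now replace the factors $F_{v,ijk}$ and $\sigma_{e_k}+1$ by their placeholders. The result is a linear certificate, written as a constant-depth circuit with $O(n^2)$ gates. The cycle space fixes every $\sigma_e$ and permutes the four summands of every $T_v$, so this circuit is symmetric.
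\end{proof}

The \emph{pigeonhole principle} has variables $x_{ij}$ for $i \in [n+1]$ and $j \in [n]$. Besides the Boolean axioms, it has the axioms $\sum_j x_{ij}-1$ and $x_{ij}x_{i'j}$ for $i \ne i'$. The symmetry group is $S_{n+1}\times S_n$.

\begin{prop}\label{prop:php}
In characteristic $0$, the pigeonhole principle has a linear symmetric refutation of constant depth and size $O(n^3)$.
\end{prop}

\begin{proof}
Let $h_j = \sum_i x_{ij}$. The polynomials
\begin{align*}
  \beta_j &= h_j^2-h_j = \sum_i (x_{ij}^2-x_{ij}) + 2\sum_{i<i'}x_{ij}x_{i'j},\\
  \rho &= \sum_j h_j-(n+1) = \sum_i\Big(\sum_j x_{ij}-1\Big)
\end{align*}
are symmetric sums of axioms. They form an instance of subset sum in the $h_j$, which is known to be easy \cite{FSTW21,DGKP25}. We include a direct argument.

Put $\Phi(t) = \prod_j(1+th_j)$ and $\Phi_j(t) = \prod_{k \ne j}(1+th_k)$. Let $D$ be the operator $(n+1)-(1+t)\frac{d}{dt}$. From $\Phi' = \sum_j h_j\Phi_j$ and $\Phi = (1+th_j)\Phi_j$ we obtain
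\[
  D\Phi = t\sum_j \beta_j\Phi_j - \rho\,\Phi.
\]
The operator $D$ multiplies $(1+t)^k$ by $n+1-k$, so it is invertible on polynomials of degree at most $n$. By interpolation, there are rationals $\alpha_0,\dots,\alpha_n$ with $\psi(0) = \sum_{t=0}^n \alpha_t\,(D\psi)(t)$ for every such polynomial $\psi$. Hence
\[
  1 = \Phi(0) = \sum_{t=0}^n \alpha_t\Big(t\sum_j\beta_j\Phi_j(t) - \rho\,\Phi(t)\Big).
\]
Replacing $\beta_j$ and $\rho$ by the corresponding sums of placeholders gives the required circuit.
\end{proof}

\section{Group-theoretic lemmas}\label{sec:lemmas}

Let $p$ be a prime. The \emph{Heisenberg group} $H$ is the set $\F_p^3$ with multiplication
\[
  (a,b,c)(a',b',c') = (a+a',\ b+b',\ c+c'+ab').
\]
Its center is generated by $(0,0,1)$. For $p=2$, it is the dihedral group of order $8$.

For a finite set $E$, we write elements of the direct power $H^E$ as triples $(a,b,c)$ of vectors in $\F_p^E$. The commutator of $(a,0,0)$ and $(0,b,0)$ is $(0,0,a*b)$. Let $\zeta_e = (0,0,1_e)$, where $1_e$ is the unit vector at $e$. Our first lemma says that a subgroup of small index contains most of these elements.

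\begin{lem}\label{la:centers}
If $K$ is a subgroup of index at most $s$ in $H^E$, then $\zeta_e \in K$ for all but at most $4\log_p s$ elements $e \in E$.
\end{lem}

\begin{proof}
Let $r = \log_p s$, and define subspaces of $\F_p^E$ by
\[
  A = \{a : (a,0,0) \in K\},\qquad
  B = \{b : (0,b,0) \in K\},\qquad
  Z = \{c : (0,0,c) \in K\}.
\]
The intersection of $K$ with any subgroup has index at most $s$ in that subgroup. So $A$ and $B$ have codimension at most $r$. Taking commutators shows that $a*b \in Z$ for all $a \in A$ and $b \in B$.

Let $\mu \in Z^\bot$. For $a \in A$ and $b \in B$ we have $\sq{\mu*a,b} = \sq{\mu,a*b} = 0$. Thus the map $a \mapsto \mu*a$ sends $A$ into $B^\bot$, which has dimension at most $r$. This map has rank $|\mu|$ on $\F_p^E$, and hence rank at least $|\mu|-r$ on $A$. It follows that $|\mu| \le 2r$.

Let $T = \{e : \zeta_e \notin K\}$. Since $Z = (Z^\bot)^\bot$, this is the set of coordinates on which $Z^\bot$ is not identically zero. A uniformly random vector in $Z^\bot$ therefore has expected weight $(1-1/p)|T| \ge |T|/2$. We conclude that $|T| \le 4r$.
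\end{proof}

The second lemma produces the additional symmetry.

\begin{defi}\label{def:classes}
Let $\tau_1,\dots,\tau_n$ be permutations of the variables, and let $\theta$ be a term. For $u,v \in [n]$, write $u \sim_\theta v$ if $\tau_u\tau_v^{-1}$ fixes $\theta$. This is an equivalence relation, because the stabilizer of $\theta$ is a group. An equivalence class with more than $n/2$ elements is called the \emph{majority class} of $\theta$.
\end{defi}

\begin{lem}\label{la:extend}
Suppose that each variable is moved by at most $n/2$ of the permutations $\tau_1,\dots,\tau_n$, and that every subterm of $\theta$ has a majority class. Then $\tau_v\theta = \theta$ for every $v$ in the majority class of $\theta$.
\end{lem}

\begin{proof}
We use induction on $\theta$. Let $L$ be its majority class and let $v \in L$.

If $\theta$ is a variable or a field element, then some $w \in L$ satisfies $\tau_w\theta = \theta$. Hence $\tau_v\theta = \tau_v\tau_w^{-1}\theta = \theta$.

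Otherwise, consider a child $\theta'$ of $\theta$. Its majority class meets $L$, say in $w$. The induction hypothesis gives $\tau_w\theta' = \theta'$, and so
\[
  \tau_v\theta' = \tau_v\tau_w^{-1}\theta'.
\]
The permutation $\tau_v\tau_w^{-1}$ fixes $\theta$. Therefore $\tau_v\theta'$ is a child of $\theta$ with the same multiplicity as $\theta'$. The choice of $w$ depends on $\theta'$, but this conclusion holds for every child. Thus $\tau_v$ maps the finite set of children injectively into itself and preserves multiplicities. This means that $\tau_v\theta = \theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

There is a constant $\eta>0$ such that, for infinitely many $n$, some simple cubic graph on $[n]$ has at least $\eta|S|$ edges leaving each set $S$ of at most $n/2$ vertices \cite{Bol88}. Explicit families are given in \cite{Mor94}. Fix such a graph, with edge set $E$, and orient its edges arbitrarily. It is connected and has $n \ge 4$. For $c \in \F_p^E$ and $v \in [n]$, put
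\[
  (\partial c)_v = \sum_{e \text{ entering } v} c_e - \sum_{e \text{ leaving } v} c_e .
\]

Let $\Gamma = H^E$. For each vertex $v$, define
\[
  N_v = \{(a,b,c) \in \Gamma : a_e=b_e=0 \text{ for every edge $e$ at $v$, and } (\partial c)_v=0\}.
\]
This is the preimage of a central subgroup of order $p^2$ under the projection $\Gamma \to H^3$ onto the edges at $v$. So $N_v$ is normal, and $\Gamma_v = \Gamma/N_v$ has order $p^7$. Every edge has an endpoint other than $n$, and $\sum_v(\partial c)_v = 0$. Hence
\begin{equation}\label{eq:kernel}
  N_1 \cap \dots \cap N_{n-1} \subseteq N_n .
\end{equation}

Take variables $x_{v,h}$ for $v \in [n]$ and $h \in \Gamma_v$. The group $\Gamma$ acts on them by left multiplication on $h$. Put $\sigma_0 = 1$ and $\sigma_v = \sum_{h \in \Gamma_v}x_{v,h}$ for $1 \le v<n$. The system $\mc L$ consists of the Boolean axioms and the linear axioms
\begin{align*}
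  f_v &= \sigma_v-\sigma_{v-1} && (1 \le v<n),\\
  g_h &= x_{n,h} && (h \in \Gamma_n),\\
  g'_h &= x_{n,h}-\sigma_{n-1} && (h \in \Gamma_n).
\end{align*}

The system $\mc C$ is the standard CNF encoding of $\mc L$, together with the Boolean axioms. That is, for each linear axiom $f$ and each Boolean assignment $\alpha$ to the variables of $f$ with $f(\alpha) \ne 0$, it contains the clause polynomial
\[
  \delta_\alpha = \prod_{\alpha(x)=1} x\prod_{\alpha(x)=0}(1-x).
\]
Both systems are $\Gamma$-invariant and have $O(n)$ variables and axioms. The clauses have width at most $2p^7$.

We first prove the upper bounds.

\begin{lem}\label{la:upper}
Each of $\mc L$ and $\mc C$ has a $\Gamma$-symmetric refutation of size $O(n)$, constant depth and constant degree. Each also has a linear $\Gamma$-symmetric refutation of size $2^{O(n)}$.
\end{lem}

\begin{proof}
Every linear axiom satisfies $f = \sum_\alpha f(\alpha)\delta_\alpha$, since both sides are multilinear and agree on Boolean inputs. Substituting $\sum_\alpha f(\alpha)y_{\delta_\alpha}$ for $y_f$ turns a refutation of $\mc L$ into a refutation of $\mc C$. This preserves symmetry and linearity, does not raise the degree, and adds $O(n)$ gates and constant depth. So it suffices to treat $\mc L$.

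For $h \in \Gamma_n$, let
\[
  \ell_h = y_{g_h}-y_{g'_h}-\sum_{v<n}y_{f_v}.
\]
Each $\ell_h$ is a certificate, and $\Gamma$ permutes these certificates. Their product is a certificate of degree $p^7$, with a symmetric circuit of size $O(n)$ and constant depth.

For the linear refutation, let $\Gamma$ act coordinatewise on $\Omega = \Gamma_1\times\dots\times\Gamma_{n-1}$. Every point of $\Omega$ has stabilizer $N_1\cap\dots\cap N_{n-1}$, which acts trivially on $\Gamma_n$ by \eqref{eq:kernel}. We may therefore define a $\Gamma$-equivariant map $\phi : \Omega \to \Gamma_n$ by sending one chosen point of each orbit to the identity. Put
\[
  q_h = \sum_{\omega \in \phi^{-1}(h)}\ \prod_{v<n}x_{v,\omega_v}.
\]
Then $\Gamma$ permutes the $q_h$ in the same way as the $\ell_h$, and $\sum_h q_h = \sigma_1\cdots\sigma_{n-1}$. Consider
\begin{equation}\label{eq:linear}
  \sum_{h \in \Gamma_n} q_h\ell_h - \sum_{v<n}\sigma_1\cdots\sigma_{v-1}\,(y_{f_1}+\dots+y_{f_v}).
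\end{equation}
This is linear in the placeholders. Substituting the axioms gives
\[
  \sigma_1\cdots\sigma_{n-1} - \sum_{v<n}\sigma_1\cdots\sigma_{v-1}(\sigma_v-1) = 1.
\]
So \eqref{eq:linear} is a certificate. As written, it is a symmetric circuit of size $O(p^{7n})$.
\end{proof}

We turn to the lower bound. Let $z_v \in \Gamma_v$ be the image of any element $(0,0,c)$ with $(\partial c)_v = 1$. It is central and has order $p$. Let $\tau_v$ be the permutation that sends $x_{v,h}$ to $x_{v,z_vh}$ for all $h$ and fixes the variables of the other vertices.

Each $\tau_v$ fixes every $\sigma_u$. It therefore preserves $\mc L$ and $\mc C$, and acts on their placeholders. An axiom involves the variables of at most two vertices, so each variable or placeholder is moved by at most $2 \le n/2$ of the $\tau_v$. Moreover,
\begin{equation}\label{eq:edge}
  \text{if $e$ is an edge from $u$ to $v$, then $\zeta_e$ acts as $\tau_v\tau_u^{-1}$.}
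\end{equation}
This holds on the variables by definition, and hence also on the placeholders.

\begin{lem}\label{la:extra}
Consider a $\Gamma$-symmetric circuit in the variables and placeholders of $\mc L$ or of $\mc C$. If its size $s$ is less than $p^{\eta n/8}$, then $\tau_n$ fixes its output term.
\end{lem}

\begin{proof}
Suppose that some subterm $\theta$ of the output term has no majority class. Apply expansion to each class of $\sim_\theta$ and sum over the classes. This shows that at least $\eta n/2$ edges join different classes. By \eqref{eq:edge}, the elements $\zeta_e$ of these edges do not fix $\theta$. Lemmas~\ref{la:index} and~\ref{la:centers} now give $\eta n/2 \le 4\log_p s$, contrary to the bound on $s$.

So every subterm has a majority class. The output term is fixed by every $\zeta_e$, and the graph is connected, so its majority class is all of $[n]$. Lemma~\ref{la:extend} finishes the proof.
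\end{proof}

The last step is the kind of cancellation used in the incompleteness example of \cite{DGKP25}.

\begin{lem}\label{la:cancel}
No linear certificate for $\mc L$ or $\mc C$ is fixed by $\tau_n$.
\end{lem}

\begin{proof}
Let $\xi$ be the Boolean assignment that sets $x_{v,h}=1$ exactly when $v<n$ and $h$ is the identity of $\Gamma_v$. It is fixed by $\tau_n$, so every polynomial $q$ satisfies $(\tau_nq)(\xi) = q(\xi)$.

The axioms of $\mc L$ that are nonzero at $\xi$ are the $g'_h$. The axioms of $\mc C$ that are nonzero at $\xi$ consist of one clause from the encoding of each $g'_h$. In either case, call them $k_h$ for $h \in \Gamma_n$. We have $\tau_nk_h = k_{z_nh}$, so these axioms fall into $\tau_n$-orbits of size $p$.

Suppose that $\sum_f q_fy_f$ is a certificate fixed by $\tau_n$. Comparing coefficients gives $q_{\tau_nf} = \tau_nq_f$. Hence $q_f(\xi)f(\xi)$ is constant on each $\tau_n$-orbit of axioms. Since $\F$ has characteristic $p$, we obtain the contradiction
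\[
  1 = \sum_f q_f(\xi)f(\xi) = \sum_{h \in \Gamma_n} q_{k_h}(\xi)\,k_h(\xi) = 0. \qedhere
\]
\end{proof}

By Lemmas~\ref{la:extra} and~\ref{la:cancel}, every linear $\Gamma$-symmetric refutation of $\mc L$ or $\mc C$ has size at least $p^{\eta n/8}$. Together with Lemma~\ref{la:upper}, this proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

Now let $\F$ be any field and let $n$ be even. Take variables $w_j$ and $x_{j,i,a}$ for $i,j \in [n]$ and $a \in \{0,1\}$. For fixed $j$, we call the variables $x_{j,i,a}$ the $j$th \emph{block}. Put
\[
  \Odd_j = \sum_{\substack{a \in \{0,1\}^n\\ |a| \text{ odd}}}\ \prod_{i=1}^n x_{j,i,a_i},
  \qquad
  f = 1-\sum_{j=1}^n w_j\,\Odd_j .
\]
The axioms are $f$, the polynomials $w_1,\dots,w_n$, and the Boolean axioms.

The group $B_n = Z_2^n\rtimes S_n$ acts on a block. The factor $S_n$ permutes the index $i$, and the $i$th generator of $Z_2^n$ exchanges $x_{j,i,0}$ and $x_{j,i,1}$. We call such an exchange a \emph{flip}. Let $D_n$ be the subgroup of index $2$ whose elements use an even number of flips. Let $\Gamma = D_n^n$, with one factor acting on each block and with every $w_j$ fixed. This group fixes each $\Odd_j$, so it preserves the system.

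For part (1), observe that $y_f+\sum_j \Odd_j\,y_{w_j}$ is a linear certificate. Dropping the index $j$, we have
\[
  \Odd =
  \begin{cases}
    \frac12\big(\prod_i(x_{i,0}+x_{i,1})-\prod_i(x_{i,0}-x_{i,1})\big) & \text{if } \operatorname{char}\F \ne 2,\\[4pt]
    \sum_i x_{i,1}\prod_{k \ne i}(x_{k,0}+x_{k,1}) & \text{if } \operatorname{char}\F = 2.
  \end{cases}
\]
So this certificate and all the axioms have constant-depth formulas of size $O(n^3)$.

For part (2), we extend the action of $\Gamma$ on placeholders to $B_n^n$. The placeholder of a Boolean axiom moves with its variable, and all other placeholders are fixed. A flip does not preserve the axiom $f$, but it is now a well-defined permutation of the variables and placeholders, so it acts on terms.

\begin{lem}\label{la:flips}
If a $\Gamma$-symmetric circuit has size $s<2^{n/8-1}$, then every flip fixes its output term.
\end{lem}

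\begin{proof}
Fix a block, and let $\tau_1,\dots,\tau_n$ be its flips. Each variable or placeholder is moved by at most one of them. Let $\theta$ be a subterm of the output term. By Lemma~\ref{la:index}, its stabilizer in the copy of $B_n$ acting on this block has index at most $2s$.

Suppose that $\theta$ has no majority class. List $[n]$ so that each class of $\sim_\theta$ is consecutive, and match the element in position $k$ with the element in position $k+n/2$, for $1 \le k \le n/2$. This gives a perfect matching $M$ in which no pair lies within a class.

For $\{u,v\} \in M$, the flip $\tau_u$ and the transposition of $u$ and $v$ generate a dihedral group of order $8$, whose center is generated by $\tau_u\tau_v$. The groups for different pairs move disjoint sets of variables. Together they form a copy of $H^M$ in $B_n$, with $p=2$. The stabilizer of $\theta$ has index at most $2s$ in this copy and contains none of the elements $\zeta_e$. Lemma~\ref{la:centers} gives $n/2 \le 4\log_2(2s)$, contrary to the bound on $s$.

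Thus every subterm has a majority class. The output term is fixed by every $\tau_u\tau_v$, so its majority class is $[n]$. Now apply Lemma~\ref{la:extend}.
\end{proof}

\begin{lem}\label{la:roots}
A certificate $C$ that is fixed by every flip has degree at least $2^n$ in $y_f$.
\end{lem}

\begin{proof}
Let $\xi^0$ be the assignment with $(x_{j,i,0},x_{j,i,1}) = (1,0)$ for all $i,j$. For $b \in \{0,1\}^n$, obtain $\xi^b$ from $\xi^0$ by applying one flip in each block $j$ with $b_j=1$. Then $\Odd_j(\xi^b) = b_j$.

Make the following substitutions in $C$. Set $x=\xi^b$, and set the placeholders of the Boolean axioms for $x$ to $0$. Replace the placeholders of $w_j$ and $w_j^2-w_j$ by these polynomials. The result is a polynomial $Q(w,y_f)$. It does not depend on $b$, because $C$ is fixed by every flip.

The two identities defining a certificate give
\[
  Q(0,0) = 0
  \qquad\text{and}\qquad
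  Q\Big(w,\ 1-\sum_j b_jw_j\Big) = 1 \quad\text{for all } b \in \{0,1\}^n .
\]
So $Q-1$ is a nonzero polynomial in $y_f$ with $2^n$ distinct roots in the integral domain $\F[w]$. Its degree in $y_f$ is at least $2^n$, and the same is then true of $C$.
\end{proof}

Lemmas~\ref{la:flips} and~\ref{la:roots} prove part (2). The final assertion of the theorem follows from the degree bounds for formulas and depth $d$ circuits in \S\ref{sec:prelims}, and from the fact that a linear certificate has degree at most $1$ in $y_f$.\qed

\section{Remarks and open questions}\label{sec:conclusion}

\subsection{Binary multiplication}

The short refutation in Lemma~\ref{la:upper} uses a product gate of fan-in $p^7$. In odd characteristic, forbidding such gates is as costly as requiring linearity.

\begin{cor}
Let $p$ be odd. Among the $\Gamma$-symmetric refutations of the CNF $\mc C$ whose product gates have fan-in at most two, linear or not, the smallest has size $2^{\Theta(n)}$.
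\end{cor}

\begin{proof}
For the upper bound, compute the products in \eqref{eq:linear} one factor at a time, in increasing order of $v$.

For the lower bound, suppose that such a refutation has size less than $p^{\eta n/8}$. By Lemma~\ref{la:extra}, $\tau_n$ fixes its output term. Let $\xi$ be the assignment from Lemma~\ref{la:cancel}. Both points $(\xi,0)$ and $(\xi,\mc C(\xi))$ are fixed by $\tau_n$. We show by induction that every term fixed by $\tau_n$ has the same value at these two points. This is a contradiction, since a certificate has value $0$ at the first and $1$ at the second.

The claim holds for inputs, because every axiom fixed by $\tau_n$ vanishes at $\xi$. The children of a fixed term fall into $\tau_n$-orbits of size $1$ or $p$. The members of one orbit have equal multiplicities and, at either point, equal values. In a sum, the orbits of size $p$ therefore contribute zero. In a product with fewer than $p$ children, there are no such orbits. In both cases the value is determined by the fixed children, to which the induction hypothesis applies.
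\end{proof}

\subsection{The full automorphism group}\label{sec:full}

The definition of symmetric IPS allows any group that preserves the axioms. We can enlarge $\mc C$ by $O(n)$ clauses so that $\Gamma = H^E$ becomes the group of all variable permutations preserving the formula.

Add variables $d_{e,k}$ and $d'_{e,k}$ for $e \in E$ and $k \in H$. An element of $\Gamma$ acts on them by multiplying $k$ on the left by its $e$th coordinate. Consider the following sets of variables:
\begin{itemize}
\item all singletons;
\item all pairs $\{d_{e,k},d'_{e,k'}\}$;
\item all sets $\{d_{e_1,k_1},d_{e_2,k_2},d_{e_3,k_3},x_{v,h}\}$, where $e_1,e_2,e_3$ are the edges at $v$.
\end{itemize}
Let $O_1,\dots,O_r$ be the $\Gamma$-orbits of these sets, so that $r=O(n)$. Add further variables $t_1,\dots,t_r$ fixed by $\Gamma$. Add the clauses $t_i \vee \neg t_{i+1}$ for $i<r$, and the clauses $\neg t_i \vee \bigvee_{x \in S}\neg x$ for all $i$ and all $S \in O_i$.

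The clauses $t_i \vee \neg t_{i+1}$ are the only clauses of width two with mixed signs. So every automorphism fixes each $t_i$, and hence preserves each $O_i$. The singletons and pairs force it to act on the variables $d_{e,k},d'_{e,k}$ of each edge as left multiplication by one element of $H$. After composing with an element of $\Gamma$, we may assume that it fixes all these variables. An element of $\Gamma$ that fixes $d_{e_1,k_1},d_{e_2,k_2},d_{e_3,k_3}$ also fixes every $x_{v,h}$. So the sets of size four force the automorphism to be the identity. The automorphism group is therefore exactly $\Gamma$.

Refutations of $\mc C$ remain refutations of the larger formula. Conversely, all new axioms vanish when the new variables are set to $0$. Setting the new variables and placeholders to $0$ therefore turns a linear symmetric refutation of the larger formula into one of $\mc C$, without increasing its size. So Theorem~\ref{thm:main} holds for the larger formula as well.

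\subsection{Open questions}

Our arguments leave the following questions unanswered.

\begin{itemize}
\item Is there a family of CNFs that requires superpolynomial symmetric refutations of bounded depth, when certificates may be nonlinear and product gates have unbounded fan-in?
\item Is there a superpolynomial lower bound for linear symmetric refutations of CNFs in characteristic $0$? Lemma~\ref{la:extra} holds over every field, but Lemma~\ref{la:cancel} uses characteristic $p$.
\item Does the system of Theorem~\ref{thm:degree} require large symmetric refutations when exponential degree is allowed?
\item In terms of the number $N$ of variables, the bounds of Theorem~\ref{thm:degree} are $2^{\Omega(\sqrt N)}$. Is there a system with short ordinary refutations for which they are $2^{\Omega(N)}$?
\end{itemize}

\end{document}
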